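\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{eg}[thm]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\cfl}{\operatorname{CFl}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Cat}{\operatorname{Cat}}

\title{The Coxeter Flag Variety without the Bruhat Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Gagnon, Spink and Tewari attached to each Coxeter element $c$ of a Weyl group a complex of toric varieties $\cfl_c\subset G/B$, whose cohomology in type $\mathrm A$ is the ring of quasisymmetric coinvariants. We determine its homotopy type and its integral cohomology ring uniformly in all types, from the noncrossing partition lattice and the root system alone. In particular, all Coxeter flag varieties of $G$ are homotopy equivalent. The cohomology ring is the centralizer of the Dunkl elements in a noncrossing analogue of the Fomin--Kirillov algebra, and the cup product is a Minkowski convolution of weights on cluster cones. The equivariant cohomology ring comes from a union of conormal spaces, and therefore has a second grading.
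\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group of adjoint type and rank $n$, with Borel subgroup $B$, maximal torus $T\subset B$, Weyl group $W$, root system $\Phi$ and root lattice $Q$. Put $V=Q\otimes\RR$. For $a\le_B b$ in the Bruhat order, write $X^b$ for the Schubert variety and $X_a^b\subset X^b$ for the Richardson variety. Given a Coxeter element $c$, that is, a product of the simple reflections in some order, the \emph{Coxeter flag variety} of \cite{BGST} is
\[
\cfl_c=\bigcup_{w\le_B wc}w^{-1}X_w^{wc}\subset G/B .
\]
It is a union of toric varieties, with an affine paving indexed by the lattice $\NC=\NC(W,c)$ of noncrossing partitions. In type $\mathrm A$ its cohomology is the quotient of a polynomial ring by the quasisymmetric polynomials of positive degree \cite{BGNST,BGST}.

Two phenomena in \cite{BGST} call for an explanation. First, the ring $H^\bullet(\cfl_c)$ does not depend on $c$, although the variety does. The isomorphisms are found by comparing GKM graphs, and no map of spaces inducing them is given. Second, the description by quasisymmetric polynomials has no direct analogue in other types, because $H^\bullet(G/B)\to H^\bullet(\cfl_c)$ need not be surjective. (Over $\ZZ$ it is surjective only in type $\mathrm A$; see Proposition~\ref{prop:surj}.) We address both points with three models for $\cfl_c$, none of which involves the Bruhat order.

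The first model is topological. For $x\in W$ let $\Fix(x)=\ker(1-x)$ and $\Mov(x)=\operatorname{im}(1-x)$, both in $V$. Let $S\subset T$ be the compact torus, and let $\Delta$ be the order complex of $\NC$. For a point $p$ interior to the simplex $u_0<\dots<u_k$, let $S_p\subset S$ be the common kernel of the roots in $\Mov(u_ku_0^{-1})$. Define
\[
M(W,c)=(S\times\Delta)/\!\sim,\qquad (s,p)\sim(s',p)\iff s^{-1}s'\in S_p .
\]

\begin{maintheorem}[Section~\ref{sec:homotopy}]\label{main:A}
There is an $S$-equivariant homotopy equivalence $\cfl_c\simeq M(W,c)$. Consequently all Coxeter flag varieties of $G$ are homotopy equivalent. If $c'=wcw^{-1}$, the equivalence $\cfl_c\simeq\cfl_{c'}$ can be chosen equivariant along the automorphism $w$ of $S$, and it then induces the isomorphism of cohomology rings found in \cite{BGST}.
\end{maintheorem}

Thus the homotopy groups, the Steenrod operations and every generalized cohomology ring of $\cfl_c$ are independent of $c$. Moreover the cyclic group $\langle c\rangle$ acts on $M(W,c)$ by homeomorphisms.

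The second model gives the ring. Write $\beta_t$ for the positive root of a reflection $t$. Let $\K$ be the graded $\ZZ$-algebra with one generator $x_t$ for each reflection and the following relations.
\begin{itemize}
\item[(K1)] $x_{t_1}\cdots x_{t_k}=0$ unless $t_1\cdots t_k$ is a shortest reflection factorization of an element of $\NC$.
\item[(K2)] Let $y\in\NC$ have rank two. List the positive roots in $\Mov(y)$ in angular order as $\beta_{t_1},\dots,\beta_{t_m}$, starting from the end for which $y=t_1t_m$. Then
\[
x_{t_1}x_{t_m}=x_{t_2}x_{t_1}+x_{t_3}x_{t_2}+\dots+x_{t_m}x_{t_{m-1}} .
\]
\end{itemize}
For a weight $\lambda$, the \emph{Dunkl element} is $\theta_\lambda=\sum_t\langle\lambda,\beta_t^\vee\rangle x_t$.

\begin{maintheorem}[Section~\ref{sec:ring}]\label{main:B}
In every type there is an isomorphism of graded rings
\[
H^{2\bullet}(\cfl_c;\ZZ)\;\cong\;\{\xi\in\K \mid \theta_\lambda\xi=\xi\theta_\lambda\text{ for all }\lambda\},
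\]
which sends the divisor class of $\lambda$ to $\theta_\lambda$. In particular this centralizer is a maximal commutative subring of $\K$, free of rank $\Cat_W=|\NC|$.
\end{maintheorem}

The algebra $\K$ has a basis indexed by the cones of the positive cluster fan, and two basis elements multiply to zero or to their Minkowski sum (Proposition~\ref{prop:cones}). So a cohomology class is a balanced integer weighting of cluster cones, and the cup product of two weightings is given by a formula without signs.

The third model takes the place of Borel's presentation. Each noncrossing partition $u$ determines the conormal space of the flat $\Fix(u)$. Put
\[
Z_u=\Fix(u)\times\Mov(u)\subset V\times V,\qquad Z=\bigcup_{u\in\NC}Z_u .
\]
Let $Z^\circ$ be obtained from $Z$ by deleting those intersections $Z_u\cap Z_v$ that have codimension at least two in $Z$. Write $|u|$ for the rank of $u$, and $J(u)$ for the set of simple reflections in a reduced word for $u$.

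\begin{maintheorem}[Section~\ref{sec:conormal}]\label{main:C}
The ring $H_T^\bullet(\cfl_c;\RR)$ is the ring of regular functions on $Z^\circ$, and the image of $H_T^\bullet(G/B;\RR)$ in it is the coordinate ring of $Z$. Hence $H_T^\bullet(\cfl_c;\RR)$ is bigraded. Its Hilbert series is
\[
\sum_{u\in\NC}\frac{p^{\,|J(u)|-|u|}\,q^{\,|u|}}{(1-p)^{n-|u|}(1-q)^{|u|}} .
\]
\end{maintheorem}

These theorems determine the ring, but they do not give the positive rule for the restrictions of Schubert classes asked for in \cite[Question 1.2]{BGST}. Corollary~\ref{cor:schubert} identifies those numbers as coefficients in $\K$, and we leave the question open. For type $\mathrm A$ see \cite{ST,HY}.

\subsection{Earlier work}
Our geometric input is the structure theory of \cite{BGST}. The space $M(W,c)$ is built in the manner of Davis--Januszkiewicz \cite{DJ}; see also \cite{WZZ}. Comparing a complex of polytopes with the order complex of $\NC$ is close in spirit to the comparison of two classifying spaces for braid groups by Defant--Sherman-Bennett--Williams \cite{DSBW}.

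The algebra $\K$ is not new. Up to a twist by signs it is the Koszul dual of the dual braid monoid, whose cluster basis and description by cones are due to Josuat-Verg\`es and Nadeau \cite{JVN}. For type $\mathrm A$ see also M\'esz\'aros \cite{Mes}. Dunkl elements were introduced into Schubert calculus by Fomin and Kirillov \cite{FK}, and in general type by Bazlov \cite{Baz}. There the cohomology of $G/B$ is the subalgebra that they \emph{generate}. For $\cfl_c$ that subalgebra is too small, and one must take the centralizer. The idea of reading cohomology classes as balanced weights is that of Fulton and Sturmfels \cite{FS}.

\subsection{Paper structure}
Sections~\ref{sec:comb} and~\ref{sec:faces} collect combinatorial and geometric preliminaries. Section~\ref{sec:homotopy} proves Theorem~\ref{main:A}. Section~\ref{sec:K} relates $\K$ to the torus orbits in $\cfl_c$, and Section~\ref{sec:ring} proves Theorem~\ref{main:B}. Section~\ref{sec:conormal} proves Theorem~\ref{main:C}, and Section~\ref{sec:apps} gives two applications.

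\section{Combinatorial preliminaries}\label{sec:comb}

Let $|x|$ be the least number of reflections with product $x$, and call a factorization of this length \emph{reduced}. The absolute order is defined by $x\le y$ if $|x|+|x^{-1}y|=|y|$, and $\NC$ is the interval $[e,c]$. Undecorated symbols $\le$, $\lessdot$ and $[u,v]$ refer to this order. For $y\in\NC$, let $W_y$ be the parabolic subgroup generated by the reflections whose roots lie in $\Mov(y)$.

\begin{fact}[{\cite{Bes,BrW}, \cite[Proposition 3.3]{BJV}}]\label{fact:nc}
Let $u,v,y\in\NC$.
\begin{enumerate}
\item We have $|y|=\dim\Mov(y)$ and $\Fix(y)=\Mov(y)^\perp$. Also $u\le v$ if and only if $\Mov(u)\subset\Mov(v)$.
\item Subproducts of a reduced factorization of $y$ lie in $\NC$. If $u\le v$, then $u^{-1}v$ and $vu^{-1}$ lie in $\NC$, and $[u,v]=u[e,u^{-1}v]$.
\item The element $y$ is a product of the simple reflections of $W_y$ for the positive system $\Phi^+\cap\Mov(y)$, and $[e,y]=\NC(W_y,y)$.
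\item The roots of any reduced factorization of $y$ form a $\ZZ$-basis of $Q\cap\Mov(y)$.
\end{enumerate}
\end{fact}

Part (4) holds for the factorization in (3). It then holds for all, since Hurwitz moves preserve the lattice spanned by the roots and act transitively on reduced factorizations \cite{Bes}.

In both the absolute and the Bruhat order, give the cover from $x$ to $xt$ the \emph{label} $t$. Labels are unchanged by left translation. Let $\prec$ be the $c$-reflection order. On each rank two root subsystem it is the angular order or its reverse.

\begin{fact}[{\cite{Dy,ABW,JVN}; see \cite[\S3]{BGST}}]\label{fact:EL}
With respect to $\prec$, every Bruhat interval has exactly one increasing and exactly one decreasing maximal chain. Every interval $[u,v]$ of $\NC$ has exactly one increasing maximal chain, and it is lexicographically first. The number of decreasing maximal chains of $[e,y]$ is the positive Catalan number $\Cat^+_{W_y}$.
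\end{fact}

In the notation of (K2), the reduced factorizations of $y$ are $t_1t_m$ and $t_{i+1}t_i$ for $1\le i<m$. By Fact~\ref{fact:EL}, relation (K2) says that \emph{the increasing factorization equals the sum of the decreasing ones}. (For $m=2$ the relation is symmetric in its two sides.)

\section{Geometric preliminaries}\label{sec:faces}

Identify $(G/B)^T$ with $W$. For a set $J$ of simple reflections, $c_J$ denotes the corresponding subword of $c$. We use the following results.

\begin{fact}[{\cite[\S\S6--11]{BGST}}]\label{fact:cfl}
\leavevmode
\begin{enumerate}
\item $\cfl_c$ is the union of all $T$-orbit closures in $G/B$ whose fixed points lie in $\NC$.
\item Each orbit closure in $\cfl_c$ has the form $w^{-1}X^{wv}_{wu}$ with $w\le_B wu\le_B wv\le_B wc$. It is a normal toric variety of dimension $|v|-|u|$, and is determined by its set $F$ of fixed points. For $x\in F$ we have $\ell(wx)=\ell(w)+|x|$. The orbit closures it contains correspond to the subintervals of the Bruhat interval $wF$.
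\item Every maximal chain of $\NC$ lies in such a set $F$. There are $\Cat_W^+$ orbit closures of dimension $n$.
\item For $u\in\NC$, the cell $\cfl_c\cap BuB/B$ is a $T$-representation. Its weights are the roots $\beta_t$ with $tu\in\NC$ and $tu<_Bu$. Its closure is an orbit closure of the form $w^{-1}X_w^{wc_{J(u)}}$. Listed in any linear extension of the Bruhat order, these cells form an affine paving.
\item Restriction to fixed points identifies $H_T^\bullet(\cfl_c)$ with the ring of tuples $(f_u)_{u\in\NC}$ in $\operatorname{Sym}Q$ such that $\beta_t$ divides $f_{tu}-f_u$ whenever $u\lessdot tu$ in $\NC$. For each $u$ there is a tuple that vanishes at all elements listed before $u$, and whose value at $u$ is the product of the weights of the cell of $u$.
\end{enumerate}
\end{fact}

We call a set $F$ as in (2) a \emph{face}, with \emph{span} $[u,v]$. Let $O_F$ be its orbit and $Y_F$ the closure of $O_F$. We order $F$ by the covers of $\NC$ that it contains. By (2), left multiplication by $w$ is then a label-preserving isomorphism from $F$ to a Bruhat interval. One-dimensional faces are \emph{edges}. Each two-dimensional face is a diamond with one increasing and one decreasing chain.

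Let $F_u$ be the face of the closure of the cell of $u$, so that $F_u$ has span $[e,c_{J(u)}]$. The cell is the affine chart of $Y_{F_u}$ at the smooth point $u$. It is therefore the union of the orbits $O_E$ with $u\in E\subset F_u$. All other orbits in $Y_{F_u}$ lie in earlier cells.

\begin{lem}\label{lem:levi}
Let $u\le v$ in $\NC$, let $y=u^{-1}v$, and let $L\supset T$ be the Levi subgroup with Weyl group $W_y$. The union of the $Y_F$ with $F\subset[u,v]$ is the translate by $u$ of the Coxeter flag variety $\cfl_y\subset LB/B$ of $L$. In particular, $F\mapsto u^{-1}F$ is a bijection from faces of span $[u,v]$ to faces of span $[e,y]$, and there are $\Cat^+_{W_y}$ of each.
\end{lem}

\begin{proof}
By Facts~\ref{fact:nc}(2) and~\ref{fact:cfl}(1), the union is the translate by $u$ of the union of all orbit closures $Y\subset G/B$ with $Y^T\subset[e,y]$. Choose a cocharacter $\eta$ with centralizer $L$ and a regular dominant weight $\lambda$. The number $\langle x\lambda,\eta\rangle$ is constant for $x\in W_y$. So $\eta$ is constant on the moment polytope of such a $Y$, and fixes $Y$ pointwise. Being connected, $Y$ lies in the component $LB/B$ of the fixed locus. Now apply Facts~\ref{fact:nc}(3) and~\ref{fact:cfl} to $L$.
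\end{proof}

For $u\le v$ put $Q_{u,v}=Q\cap\Mov(vu^{-1})$. A maximal chain $u=u_0\lessdot\dots\lessdot u_k=v$ gives a reduced factorization of $vu^{-1}$ into the reflections $u_iu_{i-1}^{-1}$. Their roots form a basis of $Q_{u,v}$, by Fact~\ref{fact:nc}(4). In particular $Q_{u',v'}\subset Q_{u,v}$ whenever $[u',v']\subset[u,v]$.

As for any normal toric variety, an inclusion of faces $E\subset F$ gives a canonical equivariant surjection $\pi_E:O_F\to O_E$. These maps are compatible with composition.

\begin{lem}\label{lem:lattice}
Let $F$ have span $[u,v]$. Then $O_F$ is a torsor under the quotient torus of $T$ with character lattice $Q_{u,v}$. If $E_1,\dots,E_k$ are the edges of a maximal chain of $F$, then $O_F\to O_{E_1}\times\dots\times O_{E_k}$ is a bijection.
\end{lem}

\begin{proof}
The stabilizer of a point of $O_F$ fixes each curve $Y_{E_i}$ pointwise, so it is killed by the root of that curve. Hence the lattice of characters trivial on the stabilizer contains $Q_{u,v}$. Both lattices have rank $k$, and $Q_{u,v}$ is saturated in $Q$, so they are equal. The second claim holds because the roots of the $E_i$ form a basis of $Q_{u,v}$.
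\end{proof}

\section{The homotopy type}\label{sec:homotopy}

A union of toric varieties can be twisted when its pieces are glued. We first show that this does not happen for $\cfl_c$.

\begin{prop}\label{prop:base}
There are points $p_F\in O_F$, one for each face, such that $\pi_E(p_F)=p_E$ whenever $E\subset F$.
\end{prop}

\begin{proof}
We treat the cells in the order of the paving. The cell of $e$ is a point. Let $u\ne e$ and $F=F_u$, of span $[e,c_J]$. Call a face of $F$ \emph{old} if it does not contain $u$. Old faces already have compatible points.

It suffices to find $p\in O_F$ with $\pi_E(p)=p_E$ for every old \emph{edge} $E$. Indeed, by Lemma~\ref{lem:lattice} the same equality then holds for every old face, and we may put $p_E=\pi_E(p)$ for the faces that contain $u$.

Suppose first that $u\neq c_J$. By Lemma~\ref{lem:lattice}, each maximal chain $C$ of $F$ avoiding $u$ determines a unique point $p(C)\in O_F$ lying over $p_E$ for all edges $E$ of $C$. Let $C$ and $C'$ be two such chains that differ in one element. They differ within an old diamond $D$. The points $\pi_D(p(C))$ and $p_D$ agree on the two edges of $C$ in $D$, so they are equal. Hence $p(C)$ also lies over the chosen points on the other two edges of $D$, and $p(C)=p(C')$.

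The order complex of $F\setminus\{e,c_J\}$ is a sphere, because $F$ is isomorphic to a Bruhat interval \cite{BjW}. Deleting a vertex from a triangulated sphere leaves a Cohen--Macaulay complex of the same dimension \cite{Bac}, and such a complex is pure and strongly connected. So every old edge lies in a maximal chain avoiding $u$, and any two such chains are joined by steps of the kind just considered. The common value of the $p(C)$ is the required point.

Now suppose that $u=c_J$. Then $Y_F\subset X^{c_J}$, and both are irreducible of dimension $|J|$. So they are equal, and $F$ is the Boolean lattice of subwords of $c_J$. If $|J|=1$, there are no old edges. Otherwise the edges at $e$ are old. Their roots are the simple roots of $J$, which form a basis of $Q_{e,c_J}$, so their chosen points lift to a unique $p\in O_F$. For the same reason $\pi_E(p)=p_E$ for each old facet $E$, where $E$ consists of the subwords of some $c_{J\setminus\{s\}}$. Every old edge lies in one of these facets.
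\end{proof}

Write $T=S\times T_{>0}$, and let $\Pi\subset\cfl_c$ be the union of the orbits $T_{>0}\,p_F$. By Proposition~\ref{prop:base}, $\Pi\cap Y_F$ is the nonnegative part of the toric variety $Y_F$ with base point $p_F$. It is homeomorphic to the moment polytope of $Y_F$, and it meets each $S$-orbit in $Y_F$ exactly once \cite[\S\S4.1--4.2]{Ful}. So $\Pi$ is a regular cell complex with one cell for each face.

Give a point of the open cell of $F$ the span of $F$. The action map $S\times\Pi\to\cfl_c$ is a continuous surjection of compact Hausdorff spaces. By Lemma~\ref{lem:lattice}, it induces a homeomorphism
\begin{equation}\label{eq:DJ}
\cfl_c\cong(S\times\Pi)/\!\sim,
\end{equation}
where $(s,p)\sim(s',p)$ if $p$ has span $[u,v]$ and $s^{-1}s'$ is killed by $Q_{u,v}$. Give a point interior to the simplex $u_0<\dots<u_k$ of $\Delta$ the span $[u_0,u_k]$. Then $M(W,c)$ is defined by the same formula with $\Delta$ in place of $\Pi$.

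Let $\Pi[u,v]$ and $\Delta[u,v]$ be the subcomplexes of points whose span is contained in $[u,v]$.

\begin{lem}\label{lem:contract}
For $u\le v$, both $\Pi[u,v]$ and $\Delta[u,v]$ are contractible.
\end{lem}

\begin{proof}
The complex $\Delta[u,v]$ is a cone. By Lemma~\ref{lem:levi}, the face poset of $\Pi[u,v]$ is that of a Coxeter flag variety of a Levi subgroup. So it is enough to treat $\Pi$ itself, which is done in \cite[\S9]{BGST}; we recall the argument. The paving builds $\Pi$ from a point. Each step attaches a polytope along the union of its faces that miss one given vertex. This union is contractible, so the homotopy type never changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Call a map between $\Pi$ and $\Delta$, or from either to itself, \emph{admissible} if it sends the subcomplex for $[u,v]$ into the subcomplex for $[u,v]$, for every interval. We construct admissible maps $f:\Pi\to\Delta$ and $g:\Delta\to\Pi$ one cell at a time. The boundary of a cell of span $[u,v]$ has already been sent into the subcomplex for $[u,v]$. That subcomplex is contractible, so the map extends over the cell inside it. The same argument, applied to the products of cells with $[0,1]$, joins $gf$ and $fg$ to the identity maps through admissible maps.

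An admissible map can only shrink the span of a point, and hence can only shrink the lattice $Q_{u,v}$. So $\mathrm{id}_S\times f$, $\mathrm{id}_S\times g$ and the two homotopies descend to the quotients. By \eqref{eq:DJ} they give an $S$-equivariant homotopy equivalence $\cfl_c\simeq M(W,c)$. It sends the fixed point $u$ to the vertex $u$.

Conjugation by $w$ is a poset isomorphism $\NC(W,c)\to\NC(W,wcw^{-1})$, and it carries $Q_{u,v}$ to $wQ_{u,v}$. Together with the automorphism $w$ of $S$, it defines a homeomorphism $M(W,c)\cong M(W,wcw^{-1})$. All Coxeter elements are conjugate, so all Coxeter flag varieties are homotopy equivalent. On equivariant cohomology the equivalence gives the correspondence
\begin{equation}\label{eq:conj}
(f_u)_u\longleftrightarrow(w\cdot f_{w^{-1}uw})_u ,
\end{equation}
which is the isomorphism of \cite[\S10]{BGST}.
\end{proof}

\begin{eg}
The equivalence cannot in general be replaced by an equivariant homeomorphism. In type $\mathrm A_3$, all faces for $c=s_3s_2s_1$ are cubes \cite{BGNST}. For $c=s_1s_3s_2$, one face has ten vertices \cite[\S2]{BGST}.
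\end{eg}

\section{The algebra $\K$}\label{sec:K}

By (K1) and (K2) we have $\K=\bigoplus_{y\in\NC}\K_y$. Here $\K_y$ is the free abelian group on the reduced factorizations of $y$, modulo (K2) applied in any two consecutive positions. We identify these factorizations with the maximal chains of $[e,y]$, read through their labels.

For a face $F$ of span $[u,v]$ and a reduced factorization $t_1\cdots t_k$ of $u^{-1}v$, define
\[
\langle F,\,x_{t_1}\cdots x_{t_k}\rangle=
\begin{cases}1&\text{if }ut_1\cdots t_i\in F\text{ for all }i,\\0&\text{otherwise.}\end{cases}
\]
This respects (K2). Indeed, if one term of a relation is a chain of $F$, then the relevant rank two interval of $F$ is a diamond. So $F$ contains the increasing term and exactly one decreasing term. We extend $\langle F,\cdot\rangle$ by zero to the other components of $\K$. Clearly $\langle F,\cdot\rangle=\langle u^{-1}F,\cdot\rangle$.

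\begin{prop}\label{prop:basis}
The decreasing factorizations of $y$ form a $\ZZ$-basis of $\K_y$. The faces of span $[e,y]$ give the dual basis.
\end{prop}

\begin{proof}
Relation (K2) rewrites a factorization with an ascent as a sum of lexicographically later ones, so the decreasing factorizations span. Each face of span $[e,y]$ contains exactly one decreasing maximal chain. Each maximal chain of $[e,y]$ extends to one of $\NC$, so it lies in at least one such face, by Fact~\ref{fact:cfl}(3). There are $\Cat^+_{W_y}$ faces and $\Cat^+_{W_y}$ decreasing chains, by Lemma~\ref{lem:levi} and Fact~\ref{fact:EL}. Hence containment is a bijection between them, and the pairing matrix is the identity.
\end{proof}

The cones spanned by the roots of the decreasing factorizations are the cones of the positive cluster fan \cite{ABW,JVN}. We call them \emph{cluster cones}, and write $x_C$ for the basis element with cone $C$. The next statement is essentially in \cite{JVN}; we include the short proof.

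\begin{prop}\label{prop:cones}
Let $t_1\cdots t_k$ be a reduced factorization of $y\in\NC$. Then $x_{t_1}\cdots x_{t_k}$ is the sum of the $x_E$ over the $k$-dimensional cluster cones $E$ contained in $\sum_i\RR_{\ge0}\beta_{t_i}$. Hence a product $x_Cx_D$ is either zero by (K1), or is the sum of the $x_E$ over the cluster cones $E$ that tile $C+D$.
\end{prop}

\begin{proof}
Send each reduced factorization of $y$ to the indicator function of its cone, as a function on $\Mov(y)$ modulo sets of measure zero. This respects (K2), which records the subdivision of a planar cone by the roots inside it. The increasing chain of $[e,y]$ lies in every face of span $[e,y]$, so its monomial is the sum of all the basis elements of $\K_y$. The indicator functions of the cluster cones spanning $\Mov(y)$ therefore add up to a single indicator function. So these cones have disjoint interiors, and the coefficients of a monomial can be read from its cone.
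\end{proof}

We need one more family of linear functionals on $\K$. For a root $\gamma$, let $\epsilon(\gamma)=\pm1$ be its sign. Let $t$ be a reflection with $y\lessdot ty$ in $\NC$, and let $F$ be a face of span $[e,y]$. For each maximal chain $y_0\lessdot\dots\lessdot y_k$ of $F$ and each $0\le j\le k$, we have a maximal chain
\begin{equation}\label{eq:prism}
y_0\lessdot\dots\lessdot y_j\lessdot ty_j\lessdot\dots\lessdot ty_k
\end{equation}
of $[e,ty]$. Its labels are those of the original chain, with $y_j^{-1}ty_j$ inserted. Since $t\notin W_y$, the sets $F$ and $tF$ are disjoint, so these chains are distinct. Let $\zeta_{t,F}$ take the value $\epsilon(y_j^{-1}\beta_t)$ on the chain \eqref{eq:prism}, and $0$ on all other maximal chains.

\begin{lem}\label{lem:prism}
The functional $\zeta_{t,F}$ descends to $\K_{ty}$.
\end{lem}

\begin{proof}
Consider a relation (K2) whose terms are chains that differ only between the elements $a$ and $b$. Suppose that $\zeta_{t,F}$ is nonzero on one of the terms.

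If $a$ and $b$ are both in $F$, or both in $tF$, then the nonzero terms come from the two chains of a diamond of $F$. They have the same sign and lie on opposite sides of the relation.

Otherwise $a\in F$ and $b=tar$, where $a\lessdot ar$ is an edge of $F$. Put $\gamma=a^{-1}\beta_t$, and let $s_\gamma$ be its reflection. There are two nonzero terms. One has labels $(s_\gamma,r)$ and sign $\epsilon(\gamma)$. The other has labels $(r,s_{r\gamma})$ and sign $\epsilon(r\gamma)$. In the notation of (K2), write $r=t_i$. The two terms are then $x_{t_{i+1}}x_{t_i}$ and $x_{t_i}x_{t_{i-1}}$, with indices taken modulo $m$.

If $1<i<m$, both terms lie on the right side of (K2). Their signs are opposite, because $t_i\beta_{t_{i+1}}=-\beta_{t_{i-1}}$. If $i\in\{1,m\}$, they lie on opposite sides. Their signs agree, because $t_i$ is simple in this rank two subsystem and permutes its other positive roots. In every case the relation is respected.
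\end{proof}

\section{The cohomology ring}\label{sec:ring}

All coefficients in this section are integral. Because $\cfl_c$ has an affine paving, it has no odd cohomology, and $H^{2k}(\cfl_c)$ is dual to the Chow group $A_k(\cfl_c)$. By \cite[Theorem~1]{FMSS}, this Chow group is generated by the $k$-dimensional orbit closures. The relations are the divisors of characters on the $(k+1)$-dimensional orbit closures. So a class $f\in H^{2k}(\cfl_c)$ is the same thing as an integer-valued function $F\mapsto\int_{Y_F}f$ on $k$-dimensional faces that kills these divisors.

By Lemma~\ref{lem:levi} and Proposition~\ref{prop:basis}, an arbitrary integer-valued function on $k$-dimensional faces is the same as a family of elements
\[
f_{u,v}\in\K_{u^{-1}v}\qquad(u\le v,\ |v|-|u|=k).
\]
Its value on a face $F$ of span $[u,v]$ is $\langle F,f_{u,v}\rangle$.

\begin{lem}\label{lem:balance}
The family $(f_{u,v})$ is a cohomology class if and only if
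\begin{equation}\label{eq:balance}
\sum_{t\le u^{-1}v}\langle\lambda,\beta_t^\vee\rangle\,x_t\,f_{ut,v}
=\sum_{t\le u^{-1}v}\langle\lambda,\beta_t^\vee\rangle\,f_{u,vt}\,x_t
\end{equation}
for all weights $\lambda$ and all intervals $[u,v]$ of rank $k+1$.
\end{lem}

\begin{proof}
Let $F$ have span $[u,v]$, and let $\lambda\in Q$ be regular and dominant. Then $Y_F$ is the toric variety of the polytope with vertices $x\lambda$, $x\in F$, with respect to the lattice $Q_{u,v}$. The facets are the subintervals $F_{\ge ut}$ and $F_{\le vt}$, for the atoms $ut$ and the coatoms $vt$ of $F$.

The facet $F_{\ge ut}$ contains $v\lambda$. We have $u\lambda-ut\lambda=\langle\lambda,\beta_t^\vee\rangle u\beta_t$, and the root $u\beta_t$ extends a basis of $Q_{ut,v}$ to a basis of $Q_{u,v}$. So $u\lambda$ is at lattice distance $\langle\lambda,\beta_t^\vee\rangle$ from this facet. Symmetrically, $F_{\le vt}$ contains $u\lambda$ and is at lattice distance $\langle\lambda,\beta_t^\vee\rangle$ from $v\lambda$. Up to an overall sign, the divisor of the character $u\lambda-v\lambda$ on $Y_F$ is therefore
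\[
\sum_{ut\in F}\langle\lambda,\beta_t^\vee\rangle\,[Y_{F_{\ge ut}}]-\sum_{vt\in F}\langle\lambda,\beta_t^\vee\rangle\,[Y_{F_{\le vt}}],
\]
where the sums run over atoms and coatoms. The family kills this divisor exactly when the two sides of \eqref{eq:balance} pair equally with $F$.

As $\lambda$ varies, the characters $u\lambda-v\lambda$ span a subgroup of finite index in $Q_{u,v}$. This is enough, since our functions take values in a torsion-free group. Finally, \eqref{eq:balance} is linear in $\lambda$, and the faces of span $[u,v]$ separate the elements of $\K_{u^{-1}v}$.
\end{proof}

The key point is that a cohomology class is invariant under translation of faces. For classes restricted from $G/B$ this is clear, since $G$ is connected. But $G$ does not act on $\cfl_c$, and in general not every class is restricted from $G/B$.

\begin{prop}\label{prop:translate}
If $(f_{u,v})$ is a cohomology class, then $f_{u,v}=f_{e,u^{-1}v}$. Equivalently, $[Y_F]=[Y_{u^{-1}F}]$ in $H_\bullet(\cfl_c)$ for every face $F$ of span $[u,v]$.
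\end{prop}

\begin{proof}
By induction on the rank of the lower endpoint, it suffices to prove that
\[
f_{ut,\,uty}=f_{u,\,uy}\qquad\text{whenever }u\lessdot ut\le uty\text{ in }\NC\text{ and }|y|=k .
\]
In this situation $y\lessdot ty$ in $\NC$, so $\beta_t\notin\Mov(y)$. Choose a weight $\lambda\in\Fix(y)$ with $\langle\lambda,\beta_t^\vee\rangle\ne0$. Let $F$ be a face of span $[e,y]$, and apply $\zeta_{t,F}$ to \eqref{eq:balance} for the interval $[u,uty]$.

All labels of $F$ lie in $W_y$, so their coroots pair to zero with $\lambda$. On the left side of \eqref{eq:balance}, only the chains \eqref{eq:prism} with $j=0$ can contribute. They give $\langle\lambda,\beta_t^\vee\rangle\langle F,f_{ut,uty}\rangle$.

On the right side, only the chains with $j=k$ can contribute. Their last label has positive root $\epsilon(y^{-1}\beta_t)\,y^{-1}\beta_t$, and they carry the sign $\epsilon(y^{-1}\beta_t)$. So they give
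\[
\langle\lambda,y^{-1}\beta_t^\vee\rangle\langle F,f_{u,uy}\rangle=\langle\lambda,\beta_t^\vee\rangle\langle F,f_{u,uy}\rangle .
\]
Thus $f_{ut,uty}$ and $f_{u,uy}$ pair equally with every such $F$, and they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
For $f\in H^{2k}(\cfl_c)$ put $\Psi(f)=\sum_{|y|=k}f_{e,y}\in\K$. By Proposition~\ref{prop:translate},
\begin{equation}\label{eq:pair}
\int_{Y_F}f=\langle F,\Psi(f)\rangle\qquad\text{for every face }F.
\end{equation}
Hence $\Psi$ is injective. An element $\xi=\sum_y\xi_y$ of degree $k$ lies in the image if and only if the family $f_{u,v}=\xi_{u^{-1}v}$ satisfies \eqref{eq:balance}. For this family, \eqref{eq:balance} is the $\K_{u^{-1}v}$-component of the equation $\theta_\lambda\xi=\xi\theta_\lambda$. So the image of $\Psi$ is the centralizer of the Dunkl elements.

It remains to compare products. Brion and Lakshmibai \cite{BL} show that the diagonal of a Richardson variety $X_a^b$ degenerates, inside $X_a^b\times X_a^b$, to the reduced union of the products $X_a^x\times X_x^b$ over $a\le_Bx\le_Bb$. Each $Y_F$ is a translate of a Richardson variety. So for classes $f$ and $g$,
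\[
\int_{Y_F}fg=\sum_{x\in F}\int_{Y_{F_{\le x}}}f\int_{Y_{F_{\ge x}}}g
=\sum_{x\in F}\langle F_{\le x},\Psi(f)\rangle\,\langle F_{\ge x},\Psi(g)\rangle .
\]
A concatenation of two chains lies in $F$ exactly when both pieces do. The last sum is therefore $\langle F,\Psi(f)\Psi(g)\rangle$, and $\Psi(fg)=\Psi(f)\Psi(g)$.

The line bundle of weight $\lambda$ has degree $\langle\lambda,\beta_t^\vee\rangle$ on the curve joining $e$ and $t$, so its class maps to $\theta_\lambda$. Any commutative subring containing the image of $\Psi$ centralizes the $\theta_\lambda$, and so equals that image. The rank is $|\NC|$ by the paving.
\end{proof}

Let $\sigma_v$ be the Schubert classes of $G/B$, with structure constants $c_{a,v}^b$. Equation \eqref{eq:pair} gives the following.

\begin{cor}\label{cor:schubert}
Let $F$ be a face of dimension $\ell(v)$ with $Y_F=w^{-1}X_w^{wy}$, and let $C$ be the cluster cone of its decreasing chain. The coefficient of $x_C$ in $\Psi(\sigma_v|_{\cfl_c})$ is $c_{w,v}^{wy}$. In particular, any Schubert polynomial evaluated at the Dunkl elements is a nonnegative integer combination of monomials in $\K$.
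\end{cor}

\begin{eg}
In type $\mathrm B_2$, take $c=s_0s_1$ with $\alpha_0$ short. The positive roots in angular order are $\alpha_0$, $2\alpha_0+\alpha_1$, $\alpha_0+\alpha_1$, $\alpha_1$. Call the corresponding generators $x_1,\dots,x_4$. The degree two part of $\K$ has basis $A=x_2x_1$, $B=x_3x_2$, $C=x_4x_3$, and $x_1x_4=A+B+C$. The Dunkl elements of the fundamental weights are
\[
\theta_0=x_1+x_2+x_3,\qquad\theta_1=x_2+2x_3+x_4 .
\]
We find $\theta_0^2=A+B$, $\theta_1^2=2B+2C$ and $\theta_0\theta_1=\theta_1\theta_0=A+2B+C$. The ring $H^\bullet(\cfl_c)$ has basis $1,\theta_0,\theta_1,A,B,C$. The two Schubert classes in $H^4(G/B)$ restrict to $A+B$ and $B+C$, so $B$ does not come from $G/B$.
\end{eg}

\section{Conormal spaces and a second grading}\label{sec:conormal}

Identify $V$ with its dual by a $W$-invariant inner product, so that each $f_u$ in Fact~\ref{fact:cfl}(5) is a polynomial function on $V$. The operator $1-c^{-1}$ is invertible, so we may define
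\[
\kappa:V\times V\to V,\qquad\kappa(a,b)=a+(1-c^{-1})^{-1}b .
\]
The next lemma is a form of linear algebra due to Brady and Watt \cite{BrW}.

\begin{lem}\label{lem:kappa}
For $u\in\NC$, the map $\kappa$ restricts to an isomorphism $Z_u\to V$. If $(a,b)\in Z_u$ and $z=\kappa(a,b)$, then $b=z-u^{-1}z$. If $u\lessdot tu$, then $\kappa$ maps $Z_u\cap Z_{tu}$ onto the hyperplane $\Fix(t)$.
\end{lem}

\begin{proof}
On $\Fix(cu^{-1})$ we have $c^{-1}=u^{-1}$. So $1-c^{-1}$ maps this subspace into $\Mov(u)$, and onto it, since both have dimension $|u|$. Also $\Fix(u)\cap\Fix(cu^{-1})\subset\Fix(c)=0$. Hence $V=\Fix(u)\oplus\Fix(cu^{-1})$, and $\kappa$ identifies $Z_u$ with this direct sum. The formula for $b$ follows.

If $u\lessdot tu$, then $Z_u\cap Z_{tu}=\Fix(tu)\times\Mov(u)$. Its image is $\Fix(tu)\oplus\Fix(cu^{-1})$, which has dimension $n-1$. The reflection $t$ occurs in a reduced factorization of $tu$ and in one of $cu^{-1}$, so it fixes both summands.
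\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
Pull $f_u$ back to $Z_u$ by $\kappa$. By Lemma~\ref{lem:kappa} and Fact~\ref{fact:cfl}(5), $H_T^\bullet(\cfl_c;\RR)$ becomes the ring $\mathcal A$ of tuples of polynomials $g_u$ on $Z_u$ such that $g_u=g_v$ on $Z_u\cap Z_v$ whenever $u\lessdot v$.

In general, the codimension of $Z_u\cap Z_v$ in $Z$ is
\[
\dim(\Mov(u)+\Mov(v))-\dim(\Mov(u)\cap\Mov(v)).
\]
By Fact~\ref{fact:nc}(1), this equals one exactly when one of $u,v$ covers the other. The Hasse diagram has no triangles, so each point of $Z^\circ$ lies on at most two components. Two components through such a point are linear spaces meeting in a common hyperplane. A regular function on $Z^\circ$ is therefore a tuple of regular functions on the $Z_u\cap Z^\circ$ that agree along these hyperplanes. Each of them extends to a polynomial on $Z_u$, since only a subset of codimension at least two was removed. So the ring of regular functions on $Z^\circ$ is $\mathcal A$.

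By Borel's theorem, the image of $H_T^\bullet(G/B;\RR)$ is generated by the linear functions of $z$ and of $u^{-1}z$. By Lemma~\ref{lem:kappa}, these span the linear functions of $a$ and $b$. So the image is the coordinate ring of $Z$.

Scaling $a$ and $b$ independently preserves every $Z_u$, so $\mathcal A$ is bigraded. We record the degree in $a$ by $p$ and the degree in $b$ by $q$. Filter $\mathcal A$ by the ideals of tuples that vanish on initial segments of the paving. These ideals are bigraded. By Fact~\ref{fact:cfl}(5), the subquotient at $u$ is the principal ideal of $\RR[Z_u]$ generated by the product of the roots of the edges of $F_u$ at $u$.

For an edge from $u$ down to $v$, the root is a linear form on $Z_u$ vanishing on $\Fix(u)\times\Mov(v)$, so it has degree $q$. For an edge from $u$ up to $v$, it vanishes on $\Fix(v)\times\Mov(u)$, so it has degree $p$. The vertex $u$ of $F_u$ is simple, and the faces $(F_u)_{\le u}$ and $(F_u)_{\ge u}$ have dimensions $|u|$ and $|J(u)|-|u|$. So these are the numbers of downward and upward edges. Summing over $u$ gives the Hilbert series.
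\end{proof}

\section{Two applications}\label{sec:apps}

The action of $\langle c\rangle$ on $M(W,c)$ obeys an analogue of Springer's theorem on coinvariant algebras \cite{Spr}, with $\NC$ in place of $W$.

\begin{cor}
Let $W$ be irreducible with Coxeter number $h$, and let $\zeta=e^{2\pi i/h}$. Let a generator of $\ZZ/h$ act on $H^{2j}(\cfl_c;\CC)$ by $\zeta^jc$. Then $H^\bullet(\cfl_c;\CC)$ is isomorphic to the permutation representation given by conjugation by $c$ on $\NC$.
\end{cor}

\begin{proof}
The element $c$ acts on equivariant cohomology by \eqref{eq:conj}. Choose a graded $c$-stable lift $H$ of ordinary cohomology to equivariant cohomology. A basis of $H$ is then a basis of $H_T^\bullet(\cfl_c;\CC)$ over $H_T^\bullet(\mathrm{pt};\CC)$. By \cite{Spr} there is a vector $z\in V\otimes\CC$ with $cz=\zeta z$ on which no root vanishes. By localization, $f\mapsto(f_u(z))_u$ is an isomorphism $H\to\CC^{\NC}$. If $f$ has polynomial degree $j$, then
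\[
\zeta^j(cf)_u(z)=\zeta^jf_{c^{-1}uc}(c^{-1}z)=f_{c^{-1}uc}(z).\qedhere
\]
\end{proof}

Finally, we show that every type other than $\mathrm A$ has integral classes that do not come from $G/B$. For types $\mathrm B$ and $\mathrm C$ this was observed in \cite{BGST}.

\begin{prop}\label{prop:surj}
The restriction $H^\bullet(G/B;\ZZ)\to H^\bullet(\cfl_c;\ZZ)$ is surjective if and only if every component of $\Phi$ has type $\mathrm A$.
\end{prop}

\begin{proof}
Surjectivity in type $\mathrm A$ is proved in \cite[\S12]{BGST}, and it passes to products. For the converse, note that \eqref{eq:conj} also defines an automorphism of $H_T^\bullet(G/B)$. So surjectivity does not depend on $c$. It is also inherited by standard Levi subgroups, because $\cfl_{c_J}$ is a closed union of cells of $\cfl_c$. It therefore suffices to treat a multiple bond and type $\mathrm D_4$.

In rank two with $m\ge4$ positive roots, $H^4(\cfl_c)$ has rank $m-1$, while $H^4(G/B)$ has rank $2$.

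In type $\mathrm D_4$, let $s_2$ be the central node and take $c=s_1s_3s_4s_2$. For each of the three sets $J=\{s_i,s_2,s_j\}$, consider $w^{-1}X_w^{wc_J}$ for $w=e$, $w=w_Jc_J^{-1}$ and $w=s_2$, where $w_J$ is the longest element of the parabolic subgroup. These are closures of cells. Their classes in $G/B$ are $[X^{c_J}]$, $[X^{c_J^{-1}}]$ and, by Chevalley's formula,
\[
[X^{c_J}]+[X^{c_J^{-1}}]+[X^{s_is_2s_i}]+[X^{s_js_2s_j}] .
\]
In particular the nine cells are distinct. The sum of their classes vanishes modulo $2$ in $G/B$. So $H_6(\cfl_c;\ZZ/2)\to H_6(G/B;\ZZ/2)$ is not injective, and restriction is not surjective.
\end{proof}

\end{document}
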